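\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathsf D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Levine's theorem on boundary links]
{A short proof of Levine's theorem on concordance of boundary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine proved that the twisted signatures of a boundary link, taken over all
unitary representations of the free group, are invariants of ordinary
concordance. His argument passes through the algebraic closure of the free
group and a theorem of Vogel about its representations. We give a direct proof
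which needs neither. It rests on the implicit function theorem and the fact
that a real polynomial of odd degree has a real root.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{L2} Levine associated to an odd-dimensional boundary link, with a
chosen map from its group onto the free group $F$, a real function $\rho$ on
the space $\RR_k(F)$ of $k$-dimensional unitary representations of $F$. Away
from a subvariety, this function is unchanged by concordances over which the
map to $F$ extends. For an ordinary concordance, with group $G$, it is not clear
that a representation of $F$ gives a representation of $G$ at all.
Representations which factor through finite $p$-groups do, and they yield
concordance invariants (see \cite{L2} and Friedl \cite{Fr}). But they are
monomial, so the $k!$-th powers of their values commute, and they are not dense
when $k$ and the rank of $F$ exceed $1$. Nevertheless Levine showed in
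\cite{L3} that $\rho$ is a concordance invariant wherever it is off its
discriminant. His proof identifies the algebraic closures \cite{L1} of $F$ and
$G$, and then invokes a theorem of Vogel, by which the irreducible component of
$\RR_k(G)$ through the trivial representation maps onto $\RR_k(F)$. A dimension
count disposes of the special subvarieties of \cite{L2}, and classical links
are handled by a further argument with a direct limit of groups. Vogel's
theorem is the hard step, and it is quoted without proof. We know of no other
proof of Levine's result.

In this note we replace all of this by one elementary statement, Proposition
\ref{prop.ext}, which we prove in full. A representation of $F$ close to the
trivial one has exactly one extension to $G$. The entries of the extension are
algebraic functions, so they can be expressed through a root of a single
polynomial. Near the trivial representation this polynomial has exactly one
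real root. Its degree is therefore odd, and so it has a real root everywhere.
This extends a generic representation of $F$ over the concordance in such a way
that the twisted middle homology vanishes. The argument is the same in every
dimension. Apart from standard algebra and topology, it uses only Stallings'
theorem and the basic properties of the $\rho$-invariant.

The plan of extending representations and then appealing to continuity is
Levine's, as are the equations \eqref{eq.sys} (see \cite{L1}) and the use of a
determinant to control twisted homology (see \cite{L2}). Proposition
\ref{prop.ext} is a generic version of Vogel's theorem. We know that theorem
only from the account in \cite{L3}, so we cannot say how far our proof overlaps
with his. Solving equations in $U(k)$ by a degree argument goes back to
Gerstenhaber and Rothaus \cite{GR}, and our count of roots is an elementary
case of the mod $2$ degree of a real algebraic map (see \cite{AK}).

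\section{Preliminaries}

Our conventions are those of \cite{L3}. Links $L\subset S^{n+2}$ are smooth,
have $m$ components, and have odd dimension $n=2q-1$. Let $F$ be free on
$t_1,\dots,t_m$. An \emph{$F$-link} is a pair $\LL=(L,\phi)$, where
$\phi:\pi_1(S^{n+2}-L)\to F$ sends some meridian of the $i$-th component to
$t_i$, for each $i$. An \emph{$F$-concordance} is a concordance together with a
homomorphism from the group of its complement to $F$ which extends the maps
given at the two ends.

For $n>1$ the disk link concordance class $\Psi_{m,n}(\LL)$ is defined as
follows. Take an $F$-link $\LL'=(L',\phi')$, $F$-concordant to $\LL$, for which
$\phi'$ is an isomorphism \cite{K}. Join the base point to the components of
$L'$ by arcs which determine the meridians $\phi'^{-1}(t_i)$. A regular
neighborhood $B$ of these arcs is a ball which meets $L'$ in a trivial disk
link and contains the meridians as its standard ones. Removing the interior of
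$B$ leaves a disk link, and this represents $\Psi_{m,n}(\LL)$. Concordances of
disk links are required to be products along the boundary sphere.

For a group $G$ we write $G_1=G$, $G_{j+1}=[G,G_j]$ and
$G_\omega=\bigcap_jG_j$. Stallings' theorem \cite{St} says that a homomorphism
$G\to G'$ which is bijective on $H_1$ and surjective on $H_2$ induces
isomorphisms $G/G_j\to G'/G'_j$ for all finite $j$. Its kernel then lies in
$G_\omega$.

Let $M_L$ be the result of surgery on $L$, with the zero framing if $n=1$. The
map $\phi$ factors through $\pi_1(M_L)$, and a choice of meridians as above
gives a section $s:F\to\pi_1(M_L)$ of $\phi$. Stallings' theorem applies to
$\phi$, because $H_2(F)=0$. Hence $s$ induces isomorphisms of all lower central
quotients, and
\begin{equation}\label{eq.sec}
\gamma\equiv s\phi(\gamma)\pmod{\pi_1(M_L)_\omega}
\qquad\text{for all }\gamma\in\pi_1(M_L).
\end{equation}

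Let $\RR_k(G)=\operatorname{Hom}(G,U(k))$. A \emph{polynomial function} on
$\RR_k(G)$ is a real polynomial in the real and imaginary parts of the entries
of the matrices $\beta(\gamma)$, $\gamma\in G$. A statement holds for
\emph{generic} $\alpha\in\RR_k(F)$ if it holds outside the zero set of some
non-zero polynomial function. Since $\RR_k(F)=U(k)^m$ is a connected real
analytic manifold, such a zero set is nowhere dense. Finitely many statements
which hold generically also hold simultaneously for generic $\alpha$.

\section{The $\rho$-invariant}

Let $M$ be a closed oriented $(2q+1)$-manifold with a $k$-dimensional unitary
representation $\beta$ of its fundamental group. The invariant $\rho(M,\beta)$
of \cite{APS} is the $\eta$-invariant of the signature operator twisted by
$\beta$, minus $k$ times the untwisted one. It is additive over components and
changes sign with the orientation. If $W$ is a compact oriented
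$(2q+2)$-manifold and $\beta\in\RR_k(\pi_1W)$, then by
\cite[II, Theorem 2.4]{APS}
\begin{equation}\label{eq.aps}
\rho(\partial W,\beta)=k\,\sigma(W)-\sigma(W,\beta),
\end{equation}
where $\sigma(W)$ and $\sigma(W,\beta)$ are the untwisted and twisted
signatures.

For an $F$-link $\LL$ and $\alpha\in\RR_k(F)$ put
$\rho_\LL(\alpha)=\rho(M_L,\alpha\phi)$. The \emph{discriminant} $\DD_\LL$ is
the set of $\alpha$ for which $H_q(M_L;\C^k_{\alpha\phi})\ne0$. The following
fact is known \cite{L2,L3}, and we recall the reason for it.

\begin{lemma}\label{lem.cont}
The function $\rho_\LL$ is continuous at every $\alpha\notin\DD_\LL$.
\end{lemma}

\begin{proof}
Representations near $\alpha$ give a smooth family of flat connections on a
fixed bundle. For small $\epsilon>0$ the $\eta$-invariant is, near $\alpha$, a
continuous function plus the sum of the signs of the non-zero eigenvalues in
$(-\epsilon,\epsilon)$ \cite[III, \S2]{APS}. By the Hodge decomposition these
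signs cancel in pairs, except for those coming from $*d$ on coexact $q$-forms
\cite[I, \S4]{APS}. The squares of the latter eigenvalues are eigenvalues of
the Laplacian on $q$-forms. This Laplacian is invertible at $\alpha$. So, if
$\epsilon$ is small, it has no eigenvalue below $\epsilon^2$ near $\alpha$.
\end{proof}

\begin{remark}\label{rem.one}
If $n=1$ and $m>1$ then $\DD_\LL$, read literally, is all of $\RR_k(F)$. Indeed
$\phi$ is onto, so the twisted Betti numbers of $M_L$ satisfy
$b_1-b_0\ge k(m-1)$. The useful discriminant for $n=1$ is the smaller set where
this inequality is strict, which misses the trivial representation. Lemma
\ref{lem.cont} holds for this set too. In its proof, the number of small
eigenvalues on coexact $1$-forms at $\alpha'$ near $\alpha$ is
$(b_1-b_0)(\alpha)-(b_1-b_0)(\alpha')$, which must be zero if $b_1-b_0$ is
minimal at $\alpha$. Theorem \ref{th.main} below covers both readings.
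\end{remark}

\section{Extending representations}

Call a homomorphism $\mu:F\to G$ \emph{admissible} if $G$ is finitely
generated, $\mu(F)$ normally generates $G$, and $\mu$ induces isomorphisms
$F/F_j\to G/G_j$ for all finite $j$. An \emph{extension} of
$\alpha\in\RR_k(F)$ is a representation $\beta\in\RR_k(G)$ with
$\beta\mu=\alpha$.

\begin{proposition}\label{prop.ext}
Let $\mu:F\to G$ be admissible, and let $f$ be a polynomial function on
$\RR_k(G)$ which does not vanish at the trivial representation. Then a generic
$\alpha\in\RR_k(F)$ has an extension $\beta$ with $\beta(G_\omega)=1$ and
$f(\beta)\ne0$.
\end{proposition}

\begin{proof}
Write $e$ for the trivial representation of $F$, and $x_i=\mu(t_i)$. As $\mu$
is onto on $H_1$, we can generate $G$ by the $x_i$ together with elements
$y_1,\dots,y_r$ of $[G,G]$. Then $y_l=w_l(x,y)$ in $G$, for words $w_l$ in
which every letter has exponent sum zero. If $\beta$ extends $\alpha$, the
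matrices $Y_l=\beta(y_l)$ solve the system
\begin{equation}\label{eq.sys}
Y_l=w_l\bigl(\alpha(t_1),\dots,\alpha(t_m),Y_1,\dots,Y_r\bigr),
\qquad 1\le l\le r.
\end{equation}

\smallskip
\noindent\emph{Step 1. An $\alpha$ near $e$ has at most one extension.}
Each word map $w_l:GL_k(\C)^{m+r}\to GL_k(\C)$ has zero differential at the
identity. By the analytic implicit function theorem, the identity of $U(k)^r$
has a neighborhood $V$ in which \eqref{eq.sys} has exactly one solution
$Y(\alpha)$ for each $\alpha$ near $e$. This solution is real analytic in
$\alpha$, and $Y_l(e)=I$.

Suppose that $\alpha_p\to e$ and that $\beta_p$ extends $\alpha_p$. Any limit
point of the $\beta_p$ kills $\mu(F)$, and so is trivial by normal generation.
Since $\RR_k(G)$ is compact, $\beta_p$ converges to the trivial representation.
Thus, for $\alpha$ near $e$, every extension $\beta$ has
$(\beta(y_l))_l\in V$, which forces $\beta(y_l)=Y_l(\alpha)$.

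\smallskip
\noindent\emph{Step 2. The local solution is a representation of $G$.}
Let $\Gamma$ be the group of germs of analytic maps
$(\RR_k(F),e)\to(U(k),I)$. The identity
\[
uvu^{-1}v^{-1}-I=\bigl((u-I)(v-I)-(v-I)(u-I)\bigr)u^{-1}v^{-1}
\]
shows inductively that $u-I$ vanishes to order at least $j$ when
$u\in\Gamma_j$. Hence $\Gamma_\omega=1$.

Let $G'=\langle x,y\mid y_l=w_l(x,y),\ 1\le l\le r\rangle$. Sending $x_i$ to
the germ of $\alpha\mapsto\alpha(t_i)$ and $y_l$ to the germ of $Y_l$ defines a
homomorphism $G'\to\Gamma$, which must kill $G'_\omega$. Now consider
\[
F/F_j\longrightarrow G'/G'_j\longrightarrow G/G_j .
\]
The first map is onto, since it is onto on $H_1$ and its target is nilpotent.
The composite is injective, so the second map is injective. The kernel of the
surjection $G'\to G$ therefore lies in $G'_\omega$. We obtain a homomorphism
$b:G\to\Gamma$, and $b(G_\omega)=1$.

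\smallskip
\noindent\emph{Step 3. The entries of $b$ are algebraic functions.}
The germs at $e$ of real analytic functions on $\RR_k(F)$ form an integral
domain $\OO$. It contains the ring $A$ of polynomial functions on $\RR_k(F)$.
Let $S\subset\OO$ be generated by $A$ and the real and imaginary parts of the
entries of the $Y_l$. Every $b(\gamma)$ has entries in $S\otimes_\R\C$, because
the inverse of a unitary matrix is its conjugate transpose. Let $K\subset E$ be
the fraction fields of $A\subset S$.

We claim that $E$ is a finite extension of $K$. It is finitely generated and of
characteristic zero, so it is enough to show that every $K$-derivation $D$ of
$E$ is zero. Extend $D$ complex linearly to $E\otimes_\R\C$, and let $z$ be the
column of all entries of the $Y_l$. Applying $D$ to \eqref{eq.sys} gives
$Dz=J\,Dz$, where $J$ is the Jacobian matrix of the right-hand sides with
respect to $z$. The entries of $J$ are germs vanishing at $e$, by Step 1. So
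$\det(I-J)$ is a non-zero germ, whence $Dz=0$ and $D=0$.

\smallskip
\noindent\emph{Step 4. The degree is odd.}
By the primitive element theorem $E=K[\theta]$ for some $\theta$. After
clearing a denominator in $A$ we may take $\theta\in S$. Let $P\in K[T]$ be its
monic minimal polynomial. The element $f(b)\in S$ is non-zero, since it is
non-zero at $e$. Choose a common denominator $g\in A-\{0\}$ such that
$A'=A[1/g]$ contains the coefficients of $P$ and the inverse of its
discriminant, and such that $A'[\theta]$ contains $S$ and $1/f(b)$. As $P$ is
monic, $A'[\theta]\cong A'[T]/(P)$.

Suppose that $g(\alpha)\ne0$. Evaluating the coefficients of $P$ at $\alpha$
gives a real polynomial $P_\alpha$ of degree $\deg P$ with no repeated complex
root. For each real root $\tau$ of $P_\alpha$, evaluation at $\alpha$ extends
to a ring homomorphism
\[
A'[\theta]\longrightarrow\R,\qquad\theta\longmapsto\tau .
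\]
Apply it to the real and imaginary parts of the entries of $b$. The result is a
unitary representation $\beta_\tau$ of $G$ which extends $\alpha$ and kills
$G_\omega$. Moreover $f(\beta_\tau)\ne0$, because $f(b)$ is a unit of
$A'[\theta]$. Since $\theta\in S$, the root $\tau$ is determined by $\alpha$
and the matrices $\beta_\tau(y_l)$. So distinct real roots give distinct
extensions.

Now take one $\alpha$ near $e$ with $g(\alpha)\ne0$. Then $\theta(\alpha)$ is a
real root of $P_\alpha$, and by Step 1 there is no other. The remaining roots
occur in conjugate pairs, so $\deg P$ is odd. Consequently $P_\alpha$ has a
real root $\tau$ for \emph{every} $\alpha$ with $g(\alpha)\ne0$, and
$\beta_\tau$ is the required extension.
\end{proof}

\section{Concordance invariance of $\rho_\LL$}

We first combine Proposition \ref{prop.ext} with the signature formula.

\begin{lemma}\label{lem.W}
Let $W$ be a compact connected oriented $(2q+2)$-manifold, $G=\pi_1(W)$, and
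$\mu:F\to G$ an admissible map. For each boundary component $M_\nu$ let
$\iota_\nu:\pi_1(M_\nu)\to G$ be induced by inclusion and a path to the base
point, and let $\phi_\nu:\pi_1(M_\nu)\to F$ be a homomorphism. Assume that
\begin{enumerate}
\item[(a)] $\iota_\nu\equiv\mu\phi_\nu\pmod{G_\omega}$ for every $\nu$;
\item[(b)] $H_{q+1}(W,N;\C)=0$ for some union $N$ of boundary components,
possibly empty.
\end{enumerate}
Then $\sum_\nu\rho(M_\nu,\alpha\phi_\nu)=0$ for generic $\alpha\in\RR_k(F)$,
where each $M_\nu$ has the boundary orientation.
\end{lemma}

\begin{proof}
Triangulate $W$ and lift each simplex to the universal cover. For
$\beta\in\RR_k(G)$ the boundary maps $\partial_j$ of $C_*(W,N;\C^k_\beta)$ are
then matrices whose blocks are integer combinations of matrices
$\beta(\gamma)$. So
\[
f(\beta)=\det\bigl(\partial_{q+1}^*\partial_{q+1}
+\partial_{q+2}\partial_{q+2}^*\bigr)
\]
is a polynomial function, and $f(\beta)\ne0$ exactly when
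$H_{q+1}(W,N;\C^k_\beta)=0$. By (b), $f$ does not vanish at the trivial
representation.

For generic $\alpha$ let $\beta$ be given by Proposition \ref{prop.ext}. By
(a), $\beta\iota_\nu=\alpha\phi_\nu$. The twisted intersection form is defined
by the map $H_{q+1}(W;\C^k_\beta)\to H_{q+1}(W,\partial W;\C^k_\beta)$, which
factors through $H_{q+1}(W,N;\C^k_\beta)=0$. Hence $\sigma(W,\beta)=0$.
Likewise $\sigma(W)=0$, and \eqref{eq.aps} gives the result.
\end{proof}

We can now prove Levine's theorem \cite[Theorem 1]{L3}.

\begin{theorem}\label{th.main}
Let $n$ be odd and $k\ge1$.
\begin{enumerate}
\item If $n>1$ and the $F$-links $\LL_0,\LL_1$ satisfy
$\Psi_{m,n}(\LL_0)=\Psi_{m,n}(\LL_1)$, then $\rho_{\LL_0}=\rho_{\LL_1}$ at every
point of $\RR_k(F)$ where both are continuous. In particular they agree outside
$\DD_{\LL_0}\cup\DD_{\LL_1}$.
\item If $n\ge1$ and $\LL=(L,\phi)$ is any $F$-link with $L$ slice, then
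$\rho_\LL$ vanishes at every point of $\RR_k(F)$ where it is continuous. In
particular it vanishes outside $\DD_\LL$.
\end{enumerate}
\end{theorem}

\begin{proof}
By density and Lemma \ref{lem.cont}, it suffices to prove the equalities for
generic $\alpha$.

(2) Let $W\subset D^{n+3}$ be the exterior of a set of slice disks, so that
$\partial W=M_L$. Put $G=\pi_1(W)$ and $\mu=\iota s$, where
$\iota:\pi_1(M_L)\to G$ is induced by inclusion. The meridians normally
generate $G$. By Alexander duality they are a basis of $H_1(W)$, and $H_j(W)=0$
for $j\ge2$. Thus $H_2(G)=0$, and $\mu$ is admissible by Stallings' theorem.
Condition (a) of Lemma \ref{lem.W} follows from \eqref{eq.sec}, and (b) holds
with $N$ empty. So $\rho_\LL$ vanishes generically.

(1) Consider first a concordance $C$ between the underlying links of any two
$F$-links $(L_0,\phi_0)$ and $(L_1,\phi_1)$ of dimension $n>1$. Let $s_0,s_1$
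be sections as in \eqref{eq.sec}. Surgery on $[0,1]\times S^{n+2}$ along $C$
gives a homology cobordism $W$ between $M_{L_0}$ and $M_{L_1}$, whose
fundamental group $G$ is that of the complement of $C$ (cf.\ \cite{L2}). Put
$\mu=\iota_0s_0$. Its image normally generates $G$. Since $H_*(W,M_{L_0})=0$,
Stallings' theorem applies to $\iota_0$, so $\mu$ is admissible. Condition (b)
holds with $N=M_{L_0}$. By \eqref{eq.sec}, condition (a) holds provided that
\begin{equation}\label{eq.match}
\iota_0s_0\equiv\iota_1s_1\pmod{G_\omega}.
\end{equation}
So whenever \eqref{eq.match} holds, Lemma \ref{lem.W} shows that the two
$\rho$-functions agree generically. We need two instances of this.

If $C$ is an $F$-concordance, with map $\Phi:G\to F$, then
$\Phi\iota_0s_0=\Phi\iota_1s_1=\mathrm{id}$. As $\mu$ induces isomorphisms of
the lower central quotients, so does its left inverse $\Phi$. Hence
$\ker\Phi\subset G_\omega$, and \eqref{eq.match} follows.

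If $C$ is obtained from a concordance of the associated disk links by gluing
back $[0,1]\times B$, then the chosen meridians at the two ends are homotopic
in $([0,1]\times B)-C$. In this case $\iota_0s_0=\iota_1s_1$.

By the definition of $\Psi_{m,n}$, the hypothesis of (1) provides an
$F$-concordance from $\LL_0$ to some $\LL_0'$, a concordance of the second kind
from $\LL_0'$ to some $\LL_1'$, and an $F$-concordance from $\LL_1'$ to
$\LL_1$. Therefore
$\rho_{\LL_0}=\rho_{\LL_0'}=\rho_{\LL_1'}=\rho_{\LL_1}$ generically.
\end{proof}

\section{Problems}

The proof suggests two questions.
\begin{itemize}
\item What topological information is carried by the odd number $[E:K]$ when
$G$ is the group of a set of slice disks?
\item A field extension of odd degree induces an injection of Witt groups
\cite{Sp}. Can the extension $E/K$ be used to show that Sheiham's torsion
invariants of $F$-concordance \cite{Sh} obstruct ordinary sliceness?
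\end{itemize}

\end{document}
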